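\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\def\bG{\mathbb{G}}
\def\bH{\mathbb{H}}
\def\bK{\mathbb{K}}
\def\bhG{{\widehat{\mathbb{G}}}}
\def\AG{A(\bG)}
\def\CG{C(\bG)}
\def\lG{L^\infty(\bG)}
\def\RG{R(\bG)}
\def\lHG{L^\infty(\bH\backslash\bG)}
\def\lKG{L^\infty(\bK\backslash\bG)}
\def\HG{H^\infty(\bhG)}
\def\oti{\otimes}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\De{\Delta}
\def\vep{\varepsilon}
\def\om{\omega}
\def\Th{\Theta}
\def\La{\Lambda}

\begin{document}

\title[Poisson boundaries and idempotent states]
{A short proof of Tomatsu's theorem on Poisson boundaries
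of amenable discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomatsu identified the Poisson boundary of the dual of a co-amenable
compact quantum group $\bG$ with commutative fusion rules as the
quotient of $\bG$ by its maximal quantum subgroup of Kac type.
We give a short proof, which obtains this subgroup from a single
state: the Poisson integral composed with an invariant mean.
The proof uses neither the theory of coideals nor the boundedness of
the counit.
We also give a short, separate proof of the characterization of right
coideals of quotient type on which the original argument rests.
\end{abstract}

\maketitle

\section{Introduction}

Izumi \cite{I} attached a Poisson boundary to a random walk on a
discrete quantum group, and found that the boundary of the dual of
$SU_q(2)$ is the standard Podle\'s sphere.
Izumi, Neshveyev and Tuset \cite{INT} treated $SU_q(N)$ by studying
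Berezin transforms as convolution operators.
The general result is due to Tomatsu \cite{To2}.
Most of his paper is devoted to the following criterion
(Theorem~\ref{thm:coideal}).

\begin{introthm}\label{A}
For a co-amenable compact quantum group $\bG$, the right coideals of
quotient type in $\lG$ are exactly those with the expectation property
and the coaction symmetry.
\end{introthm}

From it he deduced his main result (Theorem~\ref{thm:main}).

\begin{introthm}\label{B}
Suppose that $\bG$ is a co-amenable compact quantum group with
commutative fusion algebra.
\begin{enumerate}
\item $\bG$ has a unique maximal quantum subgroup of Kac type, $\bH$.
\item The Poisson integral $\Th$ restricts to an isomorphism of $\lHG$
onto the Poisson boundary $\HG$.
\end{enumerate}
\end{introthm}

Tomatsu uses an invariant mean $m$ to build a right inverse $\La$ of
$\Th$.
He shows that $\La$ is a normal homomorphism whose range satisfies the
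hypotheses of Theorem~\ref{A}, and that theorem produces $\bH$.
His proof of Theorem~\ref{A} involves the Galois correspondence for
coideals, the basic construction, operator valued weights, the duality
theory of Kustermans and Vaes, and the universality of $\CG$.
Other proofs and extensions of Theorem~\ref{A} are in
\cite{Sa,SS,NY1,KK}, and they can be substituted in this scheme.
A different route to Theorem~\ref{B} combines the categorical duality
of \cite{NY1} with the universal property of categorical Poisson
boundaries \cite{NY3}; see \cite{NY2}.

The purpose of this paper is to show that no passage from coideals or
categories to subgroups is needed.
Instead of the range of $\La$, we look at the state
\[
\om=m\circ\Th\quad\text{on }\CG .
\]
It is invariant under the adjoint action of the dual.
This forces it to be idempotent, and it gives
\[
\sum_k\om\big((av_{ki})^*(av_{ki})\big)=\om(a^*a)
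\]
for every irreducible unitary representation $v$.
So the left kernel of $\om$ is a two-sided ideal.
The quotient of $\CG$ by this ideal is $C(\bH)$, and $\om$ is its Haar
state.
This step, Lemma~\ref{lem:key}, replaces Theorem~\ref{A} and the
analysis of the range of $\La$.
It also removes the appeal to the theorem that an invariant mean makes
$\CG$ universal, since $C(\bH)$ is constructed as a quotient of the
reduced algebra.

The surrounding lemmas are known, and we prove them all, so that the
whole argument is on the page.
The map $\La$, Lemma~\ref{lem:inverse} and the deduction of maximality
are Tomatsu's, as is Lemma~\ref{lem:Theta}(3) for Haar states of
subgroups of Kac type.
Lemma~\ref{lem:haar} is due to Franz, Skalski and Tomatsu \cite{FST}.
The remaining lemmas go back to \cite{I,INT}.
The work closest to Lemma~\ref{lem:key} is that of Anderson-Sackaney
\cite{AS}.
Building on \cite{KKSV}, he shows that the states invariant under the
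adjoint action are the traces, notes that idempotent traces are Haar
states of subgroups, and relates traces to So\l tan's canonical Kac
quotient \cite{So}.
None of these results is used here.

The proof of Theorem~\ref{B} consists of Lemma~\ref{lem:haar} and
Section~\ref{sec:poisson}.
Section~\ref{sec:coideal}, which can be skipped, derives
Theorem~\ref{A} from the same lemma.

\medskip
\noindent\textbf{Notations.}
Our conventions are those of \cite{To2}.
Tensor products are minimal for $C^*$-algebras and spatial for von
Neumann algebras, and we use leg numbering.
The left kernel of a state $\psi$ on a $C^*$-algebra is the closed left
ideal $N_\psi=\{a\mid\psi(a^*a)=0\}$.

\section{Preliminaries}

\subsection{Compact quantum groups}
We use the basic theory of \cite{Wor}.
Let $\bG=(\CG,\de)$ be a compact quantum group with Haar state $h$.
As in \cite{To2}, Haar states are faithful unless we say otherwise.
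Both $\de$ and $h$ extend faithfully and normally to the weak closure
$\lG$ of $\CG$ on the GNS space $L^2(\bG)$.
The coefficients $v_{ij}$ of the finite dimensional unitary
representations span a dense $*$-subalgebra $\AG$.
The counit is the $*$-character of $\AG$ with $\vep(v_{ij})=\de_{ij}$.

Every such representation $v$ has a positive invertible Woronowicz
matrix $F_v$.
In an orthonormal basis where $F_v$ is diagonal, with entries $F_i$,
\begin{gather}
h(v_{ki}^*a)=F_k^{-1}F_i^{-1}h(av_{ki}^*)\quad\text{for }a\in\CG,
\label{eq:mod}\\
\sum_kF_k\,v_{kj}v_{ki}^*=\de_{ij}F_i .\label{eq:conj}
\end{gather}
These identities, and the density of $\AG$, hold whether or not $h$ is
faithful.
One calls $\bG$ of \emph{Kac type} if $h$ is a trace.
In that case $F_v=1$ for all $v$: take $k=i$ and $a=v_{ii}$ in
\eqref{eq:mod}.
Conversely, \eqref{eq:mod} shows that $h$ is a trace if $F_v=1$ for a
family of representations whose coefficients span a dense subspace.

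\subsection{The dual and the actions $\al$ and $\be$}
For $\pi\in\Irr(\bG)$ fix a representative $v_\pi\in B(H_\pi)\oti\AG$.
Let $\RG$ be the von Neumann algebra direct sum of the blocks
$B(H_\pi)$, whose units we denote by $1_\pi$, and let
$V=\bigoplus_\pi v_\pi\in\RG\oti\lG$.
The dual $\bhG=(\RG,\De)$ is determined by the second of the identities
\[
(\id\oti\de)(V)=V_{12}V_{13},\qquad(\De\oti\id)(V)=V_{13}V_{23}.
\]
For $x\in\RG$ and $a\in\lG$ put
\[
\al(x)=V(x\oti1)V^*,\qquad\be(a)=V^*(1\oti a)V.
\]
Substituting the two identities for $V$, we get
\begin{align}
(\id\oti\de)\be(a)&=V_{13}^*\,\big((\be\oti\id)\de(a)\big)\,V_{13},
\label{eq:debe}\\
(\De\oti\id)\al(x)&=V_{13}\,\big((\id\oti\al)\De(x)\big)\,V_{13}^*,
\label{eq:Deal}\\
(\De\oti\id)\be(a)&=(\id\oti\be)\be(a).\label{eq:Debe}
\end{align}
If $a\in\CG$, the blocks of $\be(a)$ lie in $B(H_\pi)\oti\CG$.
Maps defined only on $\CG$ are applied to $\be(a)$ block by block.

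\subsection{Amenability}
Following \cite{To2}, we call $\bG$ \emph{co-amenable} if $\RG$ has a
\emph{left invariant mean}, that is, a state $m$ with
$m((\varphi\oti\id)\De(x))=\varphi(1)m(x)$ for all $x\in\RG$ and
$\varphi\in\RG_*$.
For a von Neumann algebra $M$, the slice map
$m\oti\id\colon\RG\oti M\to M$ is defined by
$\varphi((m\oti\id)(X))=m((\id\oti\varphi)(X))$ for $\varphi\in M_*$,
and likewise when $\RG$ occupies another leg.
It is a unital completely positive $M$-bimodule map, and it commutes
with normal slices of the other legs.
Testing against normal product functionals gives
\begin{equation}\label{eq:mean}
(\id\oti m\oti\id)(\De\oti\id)(X)=1\oti(m\oti\id)(X)
\quad\text{for }X\in\RG\oti M.
\end{equation}

\subsection{Quantum subgroups}
A \emph{quantum subgroup} of $\bG$ is a compact quantum group $\bH$
with a surjective $*$-homomorphism $r_\bH\colon\CG\to C(\bH)$ that
intertwines the coproducts.
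The action $\gamma_\bH=(r_\bH\oti\id)\de$ extends normally to $\lG$,
and $\lHG$ denotes its fixed point algebra.
The map $E_\bH=(h_\bH\oti\id)\gamma_\bH$ is the $h$-preserving normal
conditional expectation onto $\lHG$.

For a state $\psi$ on $\CG$ put $E_\psi=(\psi\oti\id)\de$.
We call $\psi$ \emph{idempotent} if $(\psi\oti\psi)\de=\psi$, that is,
if $\psi E_\psi=\psi$.
Writing $\om_\bH=h_\bH r_\bH$, we have $E_\bH=E_{\om_\bH}$ on $\CG$ and
$\ker r_\bH=N_{\om_\bH}$.

\begin{lem}[{\cite[Theorem 3.3]{FST}}]\label{lem:haar}
Let $\om$ be an idempotent state on $\CG$ such that $N_\om$ is a
two-sided ideal. Then $\om=\om_\bH$ for a quantum subgroup $\bH$.
\end{lem}

\begin{proof}
Let $r$ be the quotient map onto $C(\bH):=\CG/N_\om$.
Then $\om=\eta r$ for a faithful state $\eta$, and $\eta\oti\eta$ is
faithful as well.
Since $(\eta\oti\eta)(r\oti r)\de=\om$, the kernel of $(r\oti r)\de$ is
$N_\om$.
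So $\de$ descends to a faithful homomorphism $\de_\bH$.
Coassociativity and the density conditions pass to the quotient, and
$\bH$ is a compact quantum group.

It remains to identify its Haar state $h_\bH$ with the faithful
idempotent state $\eta$.
Let $a\in C(\bH)$ and $x=E_\eta(a)$, so that $E_\eta(x)=x$.
For $y=\de_\bH(x)-1\oti x$ we have
\[
(\eta\oti\eta)(y^*y)
=2\eta(x^*x)-2\operatorname{Re}\eta(x^*E_\eta(x))=0 .
\]
Hence $\de_\bH(x)=1\oti x$, and applying $h_\bH\oti\id$ shows that $x$
is a scalar.
Therefore $\eta(a)=\eta(x)=h_\bH(x)=h_\bH(a)$.
\end{proof}

\section{Right coideals of quotient type}\label{sec:coideal}

Nothing in this section is used in Section~\ref{sec:poisson}.

\begin{defn}
A \emph{right coideal} is a von Neumann subalgebra $B\subset\lG$ with
$\de(B)\subset B\oti\lG$.
It is of \emph{quotient type} if it equals some $\lHG$.
The \emph{expectation property} means that it is the range of an
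$h$-preserving normal conditional expectation, and the
\emph{coaction symmetry} means that $\be(B)\subset\RG\oti B$.
\end{defn}

We divide by the ideal generated by the elements of $B$ killed by the
counit, as one does for Hopf algebras \cite{Ta}; compare
\cite{Sa,SS}.
Here we need the fact that the counit of a co-amenable $\bG$ extends to
a character of $\CG$ \cite[Theorem 3.8]{To1}.

\begin{thm}\label{thm:coideal}
If $\bG$ is co-amenable, the right coideals of quotient type are
exactly those with the expectation property and the coaction symmetry.
\end{thm}

\begin{proof}
The algebra $\lHG$ is the range of $E_\bH$.
If $a\in E_\bH(\CG)$, then $\gamma_\bH(a)=1\oti a$, and applying
$r_\bH$ to the middle leg of \eqref{eq:debe} gives
$(\id\oti\gamma_\bH)\be(a)=\be(a)_{13}$.
Such elements $a$ are weakly dense in $\lHG$, which proves the coaction
symmetry.

Conversely, let $B$ have both properties, with expectation $E$.
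Let $\hat1\in L^2(\bG)$ be the cyclic vector.
In the regular representation, $\RG$ is the weak closure of the
operators $a\hat1\mapsto(\id\oti\varphi)(\de(a))\hat1$,
$\varphi\in\lG_*$, and $1_\pi$ projects onto the coefficients of
$v_\pi$.
These operators preserve $B\hat1$, so $\RG$ commutes with the
orthogonal projection $a\hat1\mapsto E(a)\hat1$.
Hence $\de E=(E\oti\id)\de$ and $E(\AG)\subset\AG$.
Put $B_0=E(\AG)=B\cap\AG$.
Then $\de(B_0)$ lies in the algebraic tensor product of $B_0$ and
$\AG$, and $\om=\vep E$ is a state on $\CG$ with $E_\om=E|_{\CG}$.

Let $I$ be the closed ideal of $\CG$ generated by the elements
$b-\vep(b)1$, $b\in B_0$, and let $q$ be the quotient map.
For $b\in B_0$ we have $(q\oti q)\de(b)=1\oti q(b)=\vep(b)1$.
So $\de$ descends to $\CG/I$, and it remains faithful because $\vep$
descends too.
We obtain a compact quantum group with a Haar state $h'$, not assumed
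faithful.

We claim that $\om(I)=0$.
Let $(\rho,\xi)$ be the GNS representation of $\om$ and let $b\in B_0$.
Since $\om=\vep$ on the $*$-algebra $B_0$, this algebra acts on $\xi$
by $\vep$.
For $v=v_\pi$, the coaction symmetry shows that
$b_{kj}=\sum_lv_{lk}^*bv_{lj}$ belongs to $B_0$.
As $bv_{ij}=\sum_kv_{ik}b_{kj}$ and $\vep(b_{kj})=\de_{kj}\vep(b)$, we
get $\rho(b)\rho(v_{ij})\xi=\vep(b)\rho(v_{ij})\xi$.
Thus $\rho(b)=\vep(b)1$, and the claim follows.

By the claim and the invariance of $h'$, we have on $\AG$
\[
h'q=(\om\oti h'q)\de=h'qE=\vep E=\om .
\]
In particular $\om$ is idempotent.
If $a\in N_{h'}$ and $w_{ij}$ is a coefficient of the quotient, then by
\eqref{eq:mod} $h'(caw_{ij}^*)$ is a multiple of $h'(w_{ij}^*ca)=0$ for
every $c$.
So $N_{h'}$ is two-sided, and so is $N_\om=q^{-1}(N_{h'})$.
Lemma~\ref{lem:haar} gives $\om=\om_\bH$.
The normal maps $E$ and $E_\bH$ agree on $\CG$, whence $B=\lHG$.
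\end{proof}

\section{Identification of Poisson boundaries}\label{sec:poisson}

\subsection{Poisson boundaries}
We recall the setting of \cite{I}.
Put $D_\pi=\Tr F_{v_\pi}$ and
$\phi_\pi(x)=D_\pi^{-1}\Tr(F_{v_\pi}x1_\pi)$ for $x\in\RG$.
This is the $\al$-invariant state of the block $B(H_\pi)$, and the
orthogonality relations say that
\begin{equation}\label{eq:phi}
(\id\oti h)\al(x)=\sum_\pi\phi_\pi(x)1_\pi .
\end{equation}
The transition operators $P_\pi=(\id\oti\phi_\pi)\De$ satisfy
\begin{equation}\label{eq:fusion}
P_\pi P_\rho=\sum_\sigma
\frac{N_{\pi\rho}^\sigma D_\sigma}{D_\pi D_\rho}\,P_\sigma ,
\end{equation}
where $N_{\pi\rho}^\sigma$ is the multiplicity of $\sigma$ in
$\pi\oti\rho$.
Fix a probability measure $\mu$ on $\Irr(\bG)$ which is
\emph{generating}: each irreducible occurs in a tensor product of
members of its support.
The \emph{Poisson boundary} $\HG$ is the fixed point space of
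$P_\mu=\sum_\pi\mu(\pi)P_\pi$.
It is a von Neumann algebra whose product is the strong limit
$x\cdot y=\lim_nP_\mu^n(xy)$ \cite[Theorem 3.6]{I}.

The fusion rules enter only through the next lemma, which is the
classical Choquet--Deny argument.

\begin{lem}[{\cite[Proposition 1.1]{INT}}]\label{lem:CD}
If the fusion algebra is commutative, every $P_\pi$ fixes $\HG$
pointwise.
\end{lem}

\begin{proof}
The self-adjoint contractions in $\HG$ form a weakly compact convex
set.
The normal maps $P_\sigma$ preserve it, because they commute with
$P_\mu$ by \eqref{eq:fusion}.
Some power of $P_\mu$ is a convex combination of these maps in which
$P_\pi$ has positive weight.
So $P_\pi$ fixes every extreme point, and the Krein--Milman theorem
finishes the proof.
\end{proof}

\subsection{Invariant states and the Poisson integral}
We call a state $\psi$ on $\CG$ \emph{$\be$-invariant} if
$(\id\oti\psi)\be(a)=\psi(a)1$ for all $a\in\CG$.
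Equivalently, for every $v=v_\pi$ and in any orthonormal basis,
\begin{equation}\label{eq:inv}
\sum_k\psi(v_{ki}^*av_{kj})=\de_{ij}\psi(a).
\end{equation}

\begin{lem}[{cf.\ \cite[Corollary 3.9]{I}}]\label{lem:Kac}
A quantum subgroup $\bK$ is of Kac type if and only if $\om_\bK$ is
$\be$-invariant.
\end{lem}

\begin{proof}
Consider the representations $w=(\id\oti r_\bK)(v_\pi)$ of $\bK$, whose
coefficients span a dense subspace of $C(\bK)$.
Diagonalize the Woronowicz matrix $F_w$ for $\bK$.
By \eqref{eq:mod}, for $b\in C(\bK)$,
\[
\sum_kh_\bK(w_{ki}^*bw_{kj})=h_\bK(bc_{ij}),\quad\text{where }
c_{ij}=F_i^{-1}\sum_kF_k^{-1}w_{kj}w_{ki}^* .
\]
Since $h_\bK$ is faithful, $\om_\bK$ is $\be$-invariant exactly when
$c_{ij}=\de_{ij}$ for every $w$.
This equality follows from \eqref{eq:conj} if $F_w=1$.
Conversely it forces $F_w=1$, because $\vep_\bK(c_{ii})=F_i^{-2}$.
\end{proof}

The \emph{Poisson integral} is the normal unital completely positive
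map
\[
\Th=(\id\oti h)\be\colon\lG\to\RG .
\]
Parts (1) and (2) of the next lemma go back to \cite[Lemma 3.8]{I}.

\begin{lem}\label{lem:Theta}
The Poisson integral has the following properties.
\begin{enumerate}
\item $\al\Th=(\Th\oti\id)\de$ and $\De\Th=(\id\oti\Th)\be$.
\item $\phi_\pi\Th=h$ and $P_\pi\Th=\Th$ for all $\pi$.
In particular $\Th(\lG)\subset\HG$.
\item $\Th E_\psi=\Th$ on $\CG$ for every $\be$-invariant state $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Applying $h$ to the middle leg of \eqref{eq:debe} gives
$\Th(a)\oti1=V^*\big((\Th\oti\id)\de(a)\big)V$, which is the first
identity.
For the second, apply $h$ to the last leg of \eqref{eq:Debe}.

(2). Apply $\id\oti h$ to the first identity of (1) and use
\eqref{eq:phi}.
Then apply $\id\oti\phi_\pi$ to the second.

(3). Applying $\psi$ to the middle leg of \eqref{eq:debe} gives
$(\id\oti E_\psi)\be(a)=V^*(1\oti E_\psi(a))V$.
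Now apply $\id\oti h$ and use $hE_\psi=h$.
\end{proof}

\subsection{The maximal quantum subgroup of Kac type}
From here on $\bG$ is co-amenable, with left invariant mean $m$.
Following \cite{To2}, consider the unital completely positive map
\[
\La=(m\oti\id)\al\colon\RG\to\lG .
\]

\begin{lem}\label{lem:inverse}
If $P_\pi(x)=x$ for all $\pi$, then $\Th\La(x)=x$.
\end{lem}

\begin{proof}
Apply $m$ to the middle leg of \eqref{eq:Deal}.
By \eqref{eq:mean} the left side becomes $1\oti\La(x)$, so
\[
\be(\La(x))=(\id\oti m\oti\id)(\id\oti\al)\De(x).
\]
Applying $\id\oti h$ and using \eqref{eq:phi}, we obtain
\[
\Th\La(x)=(\id\oti m)\Big(\sum_\pi P_\pi(x)\oti1_\pi\Big)
=(\id\oti m)(x\oti1)=x.\qedhere
\]
\end{proof}

The composition in the other order yields the subgroup.

\begin{lem}\label{lem:key}
There is a quantum subgroup $\bH$ of Kac type such that
$m\Th=\om_\bH$ on $\CG$ and $\La\Th=E_\bH$ on $\lG$.
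\end{lem}

\begin{proof}
Let $\om$ be the restriction of $m\Th$ to $\CG$.
It is $\be$-invariant, since by Lemma~\ref{lem:Theta}(1)
\[
(\id\oti\om)\be(a)=(\id\oti m)\De(\Th(a))=\om(a)1 .
\]
It is then idempotent, since $\om E_\om=m\Th E_\om=\om$ by
Lemma~\ref{lem:Theta}(3).
For $a\in N_\om$, the identity \eqref{eq:inv} gives
\[
\sum_k\om\big((av_{ki})^*(av_{ki})\big)=\om(a^*a)=0,
\]
so every $av_{ki}$ lies in $N_\om$.
As the coefficients span a dense subspace, $N_\om$ is two-sided.
By Lemma~\ref{lem:haar}, $\om=\om_\bH$ for a quantum subgroup $\bH$,
which is of Kac type by Lemma~\ref{lem:Kac}.

By Lemma~\ref{lem:Theta}(1), $\La\Th=(m\oti\id)(\Th\oti\id)\de$, and on
$\CG$ this is $E_\om=E_\bH$.
It remains to see that $\La\Th$ is normal.
We have $h\La\Th=h$ by \eqref{eq:phi} and Lemma~\ref{lem:Theta}(2).
So if $a_\nu\nearrow a$ in $\lG$, the positive element
$\La\Th(a)-\sup_\nu\La\Th(a_\nu)$ is annihilated by the faithful normal
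state $h$, and is zero.
\end{proof}

As in \cite{To2}, a quantum subgroup $\bH$ of Kac type is called
\emph{maximal} if $\lHG\subset\lKG$ whenever $\bK$ is a quantum
subgroup of Kac type.
Uniqueness is meant up to a $*$-isomorphism that intertwines the
restriction maps.

\begin{thm}\label{thm:main}
Suppose that $\bG$ is co-amenable with commutative fusion algebra, and
let $\bH$ be as in Lemma~\ref{lem:key}.
\begin{enumerate}
\item $\bH$ is the unique maximal quantum subgroup of Kac type.
\item $\Th$ restricts to an isomorphism of von Neumann algebras from
$\lHG$ onto $\HG$, equivariant for $\bG$ and $\bhG$.
\end{enumerate}
\end{thm}

\begin{proof}
(1). Let $\bK$ be a quantum subgroup of Kac type.
Lemmas~\ref{lem:Kac} and~\ref{lem:Theta}(3) give $\Th E_\bK=\Th$ on
$\CG$, hence on $\lG$ by normality.
Composing with $\La$, we get $E_\bH E_\bK=E_\bH$.
These expectations act on $L^2(\bG)$ as orthogonal projections, so also
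$E_\bK E_\bH=E_\bH$.
Thus $\bH$ is maximal.
If $\bK$ is maximal too, then $E_\bK=E_\bH$, and applying $\vep$ on
$\AG$ gives $\om_\bK=\om_\bH$.
Hence $\ker r_\bK=\ker r_\bH$, which is the required uniqueness.

(2). By Lemmas~\ref{lem:CD} and~\ref{lem:inverse}, $\Th\La$ is the
identity on $\HG$.
Since $\La\Th=E_\bH$ and $\Th$ takes values in $\HG$, the maps $\Th$
and $\La$ are mutually inverse bijections between $\lHG$ and $\HG$.
Equivariance is Lemma~\ref{lem:Theta}(1).

For multiplicativity, let $a\in\lHG$ and $x=\Th(a)$.
The Schwarz inequalities for $P_\mu^n$ and $\Th$ give
$x^*x\le P_\mu^n(x^*x)\le\Th(a^*a)$, and so
$x^*x\le x^*\cdot x\le\Th(a^*a)$ in $\RG$.
The Schwarz inequality for $\La$ now yields
\[
a^*a=\La(x)^*\La(x)\le\La(x^*x)\le\La(x^*\cdot x)\le\La\Th(a^*a)=a^*a .
\]
Therefore $x^*\cdot x=\Th(a^*a)$, and polarization completes the proof.
\end{proof}

\begin{rem}
For the $q$-deformations $\bG_q$, $0<q<1$, the subgroup $\bH$ is the
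maximal torus, so the Poisson boundary is the quantum flag manifold.
The determination of $\bH$ in this case is a separate computation
\cite[Lemma 4.10]{To2}, which we do not revisit.
\end{rem}

\end{document}
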